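\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rbar}{\overline{R}_{g+1}}
\newcommand{\AP}{\overline{A}{}_g^{P}}
\newcommand{\FS}{\overline{FS}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tC}{\widetilde{C}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}

\title{The Prym map to the perfect cone compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where the Prym map from the space of admissible double covers to the perfect cone compactification is regular. The answer is an excluded minors criterion on the signed dual graph: the indeterminacy locus is the union of the Friedman--Smith loci $\FS_2$ and $\FS_3$. This settles a question of Casalaina-Martin, Grushevsky, Hulek and Laza. We also describe the coarsest toric resolution of the map near every cover.
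\end{abstract}

\maketitle

\section{Introduction}

The Torelli map extends to a morphism from $\overline{M}_g$ to the second Voronoi compactification of $A_g$, by Mumford and Namikawa \cite{Namikawa}, and to the perfect cone compactification $\AP$, by Alexeev and Brunyate \cite{AlexeevBrunyate}. For the Prym map, defined on the space $\Rbar$ of admissible double covers, both statements fail. The basic examples are due to Friedman and Smith \cite{FriedmanSmith}. In them the covering curve has two smooth components, each preserved by the involution, which meet in $2n$ nodes exchanged in pairs. Write $\FS_n \subset \Rbar$ for the closure of the locus of such covers. For the second Voronoi compactification, the indeterminacy locus is $\bigcup_{n\geq 2} \FS_n$, see \cite{ABH, Vologodsky}.

The perfect cone case was studied by Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CGHL}. They showed that the indeterminacy locus contains $\FS_2\cup\FS_3$ and that any remaining part has codimension at least $6$. They asked whether there is a remaining part \cite[Section~7]{CGHL}. Frinak \cite{Frinak} checked further strata by computer. To our knowledge the question has stayed open. Our main theorem answers it in every genus.

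\begin{theorem*}
The indeterminacy locus of the Prym map $\Rbar \dashrightarrow \AP$ is $\FS_2 \cup \FS_3$. Equivalently, the map is regular at a cover if and only if the signed dual graph of the cover has neither $F_2$ nor $F_3$ as a contraction minor.
\end{theorem*}

\noindent The graphs $F_2$ and $F_3$ are drawn in Figure~\ref{fig:F2F3}. We obtain this from a stronger result, Theorem~\ref{thm:resolution}, which says how to resolve the map. Call a set of $n$ nodes of the base curve a \textit{Friedman--Smith cut} if smoothing all the other nodes gives one of the examples above. Then the coarsest toric resolution near a cover is given by the normal fan of the polyhedron
\begin{equation*}
\Bigl\{\, q \;:\; q_e\geq 1 \text{ for every node } e, \quad \sum_{e\in S} q_e \geq 4 \text{ for every Friedman--Smith cut } S \,\Bigr\}.
\end{equation*}
In \cite{CGHL} a resolution is given up to codimension four.

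\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}
\draw (0,0) to[bend left=40] (2.4,0);
\draw (0,0) to[bend right=40] (2.4,0);
\draw (5,0) to[bend left=50] (7.4,0);
\draw (5,0) -- (7.4,0);
\draw (5,0) to[bend right=50] (7.4,0);
\foreach \x in {0,2.4,5,7.4} \fill (\x,0) circle (4pt);
\end{tikzpicture}
\end{center}
\caption{The signed graphs $F_2$ (left) and $F_3$ (right). All vertices are dilated. \label{fig:F2F3}}
\end{figure}

The main theorem resembles Corey's classification of tropical curves of hyperelliptic type \cite{Corey}. There a property of the tropical Jacobian is turned into a property of the graph, followed through deletions and contractions, and then characterized by two excluded minors. We do the same for the lattice of a tropical Prym variety. One difference is that our property survives contraction but not deletion, so the small cuts that obstruct deletion need separate treatment. Averaging quadratic forms that come from edge deletions goes back to \cite{AlexeevBrunyate}, and gluing forms along sublattices is used by Melo and Viviani \cite{MeloViviani}. We also use the splitting-off technique of Lov\'asz and Mader \cite{Lovasz, Mader}.

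Section~\ref{sec:prelim} recalls signed graphs, perfect cones, and the extension criterion of \cite{CGHL}. In Section~\ref{sec:attainable} we introduce attainable weightings and study them under deletion, contraction and gluing. In Section~\ref{sec:splitting} we rule out a minimal counterexample by splitting off edges, and deduce the main theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Signed graphs}
A \textit{signed graph} $G$ is a finite connected graph $(V,E)$, with loops and multiple edges allowed, together with a set $T\subset V$ of \textit{dilated} vertices and a sign $\epsilon(h)=\pm1$ on each half-edge $h$. Put $U = V\setminus T$. An edge is a \textit{$U$-edge} if it has an endpoint in $U$, and a \textit{$T$-edge} otherwise. For $z\in \Z^E$ and $w\in V$, let
\begin{equation*}
\partial z(w) = \sum_{h \text{ at } w} \epsilon(h)\, z(e_h),
\end{equation*}
where $e_h$ is the edge containing $h$. We call $z$ a \textit{flow} if $\partial z$ is zero on $U$ and even on $T$. Write $N(G)$ for the group of flows and $\Lambda(G) = \Hom(N(G),\Z)$ for its dual. Each edge $e$ defines an element $x_e\in\Lambda(G)$ by $x_e(z) = z(e)$.

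An edge is \textit{positive} if its half-edges have opposite signs, and \textit{negative} otherwise. \textit{Switching} at a vertex negates all signs at that vertex and does not change $N(G)$. Negating both signs on an edge $e$ only replaces $x_e$ by $-x_e$. A subgraph is \textit{unbalanced} if it contains a dilated vertex or a cycle with an odd number of negative edges. Otherwise it is \textit{balanced}, and we may switch so that all of its edges are positive. See \cite{Zaslavsky} for background.

\begin{lemma}
\label{lem:extend}
Let $H$ be a connected unbalanced subgraph of $G$, and let $b\in \Z^{V(H)}$ have even coordinate sum. Then there is a $z\in\Z^{E(H)}$ such that $\partial z + b$ is zero at the non-dilated vertices of $H$ and even at the dilated ones.
\end{lemma}

\begin{proof}
Let $M$ be the quotient of $\Z^{V(H)}$ by $\partial(\Z^{E(H)})$ and the elements $2t$ with $t$ dilated. Each edge identifies its endpoints up to sign, so $M$ is generated by any one vertex. Since $H$ is unbalanced, $2M=0$. Hence the surjection $M\to \Z/2$ given by the coordinate sum is an isomorphism, and $b$ vanishes in $M$.
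\end{proof}

\subsection{Minors and Friedman--Smith cuts}
If deleting an edge $e$ leaves $G$ connected, then $N(G\setminus e)$ is the kernel of $x_e$. For a connected subgraph $H$, the \textit{contraction} $G/H$ is formed by removing the edges of $H$ and merging its vertices. If $H$ is unbalanced, the new vertex is dilated. If $H$ is balanced, we first switch so that its edges are positive, and the new vertex is not dilated. A \textit{contraction minor} of $G$ is the result of a sequence of contractions.

Suppose $e$ is a $U$-edge other than a positive loop. The flow condition at an endpoint in $U$ determines $z(e)$ from the remaining coordinates, and forgetting $z(e)$ gives an isomorphism
\begin{equation}
\label{eq:contract}
N(G) \cong N(G/e).
\end{equation}

For $X\subset V$, let $G[X]$ be the induced subgraph and $\delta(X)$ the set of edges between $X$ and $V\setminus X$. We call $\delta(X)$ a \textit{Friedman--Smith cut}, or \textit{FS cut}, if $G[X]$ and $G[V\setminus X]$ are both connected and unbalanced. Let $F_n$ consist of two dilated vertices joined by $n$ edges. Then $G$ has an FS cut with $n$ edges exactly when $F_n$ is a contraction minor of $G$.

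For $q\in \R^E$ and $S\subset E$, write $q(S) = \sum_{e\in S}q_e$. Define
\begin{equation*}
P(G) = \{\, q\in\R^E \;:\; q_e\geq 1 \text{ for all } e\in E, \ \ q(S)\geq 4 \text{ for all FS cuts } S \,\}.
\end{equation*}
An FS cut of $G/H$ is an FS cut of $G$, so restriction of coordinates maps $P(G)$ into $P(G/H)$.

\begin{lemma}
\label{lem:anycut}
Let $q\in P(G)$, and suppose that $G[X]$ and $G[V\setminus X]$ are unbalanced. Then $q(\delta(X))\geq 4$. If equality holds, then both subgraphs are connected.
\end{lemma}

\begin{proof}
Let $X_1$ be the vertex set of an unbalanced component of $G[X]$. Let $Y$ be the vertex set of the component of $G[V\setminus X_1]$ that contains a chosen unbalanced component of $G[V\setminus X]$. Every other component of $G[V\setminus X_1]$ is adjacent to $X_1$, so $\delta(Y)$ is an FS cut. The inequality follows from $\delta(Y)\subset\delta(X_1)\subset\delta(X)$. If equality holds, then $\delta(Y)=\delta(X)$, and so $Y = V\setminus X$ because $G$ is connected.
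\end{proof}

\subsection{Perfect cones}
For a free abelian group $\Lambda$ of finite rank, let $\cR(\Lambda)$ be the set of quadratic forms $Q$ on $\Lambda_\R$ with $Q(v)\geq1$ for all nonzero $v\in\Lambda$. These forms are positive definite by Minkowski's theorem. We view $Q$ as a linear functional on $\Sym^2\Lambda_\R$, so that $\langle Q,v^2\rangle = Q(v)$. The \textit{perfect cone} $\sigma(Q)$ of $Q\in\cR(\Lambda)$ is spanned by the squares $v^2$ with $v\in\Lambda$ and $Q(v)=1$. By a theorem of Voronoi, these cones form a fan whose support is the cone spanned by all $v^2$ with $v\in \Lambda$. This fan defines $\AP$, see \cite{Namikawa, AlexeevBrunyate}.

\begin{lemma}
\label{lem:minimizer}
Let $A$ be a nonnegative combination of squares of elements of $\Lambda$, and let $Q\in\cR(\Lambda)$. Then $A\in\sigma(Q)$ if and only if $Q$ minimizes $\langle\,\cdot\,,A\rangle$ on $\cR(\Lambda)$.
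\end{lemma}

\begin{proof}
If $A\in\sigma(Q)$, then $A=\sum c_vv^2$ with $c_v>0$ and $Q(v)=1$. Every form in $\cR(\Lambda)$ takes a value at least $\sum c_v = \langle Q,A\rangle$ on $A$. Conversely, by Voronoi's theorem $A$ has such an expression for some form $Q_0$, so the minimum is $\sum c_v$. Any minimizer takes the value $1$ on each $v$ that occurs.
\end{proof}

\subsection{Admissible covers}
A point of $\Rbar$ is a stable curve $\tC$ of genus $2g+1$ with an involution $\iota$, whose only fixed points are nodes at which the branches are not exchanged \cite{Beauville}. Let $\tG$ be the dual graph of $\tC$ with its $\iota$-fixed edges contracted. The \textit{signed dual graph} of the cover is $G=\tG/\iota$, where the images of the fixed vertices are dilated.

To define the signs, choose a lift $\tilde w$ of each vertex and an oriented lift $\tilde e$ of each edge. The head of $\tilde e$ gets the sign $+1$ and the tail gets $-1$. A sign is then reversed if the half-edge is not attached to the chosen lift of its vertex. A connected subgraph of $G$ is unbalanced exactly when its preimage is connected. Smoothing a node contracts the corresponding edge, so
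\begin{equation}
\label{eq:FS}
(\tC,\iota)\in\FS_n \quad\Longleftrightarrow\quad G \text{ has an FS cut with } n \text{ edges}.
\end{equation}

\begin{lemma}
\label{lem:lattice}
The map $z\mapsto\sum_e z(e)(\tilde e-\iota\tilde e)$ identifies $N(G)$ with $(1-\iota)H_1(\tG,\Z)$.
\end{lemma}

\begin{proof}
Write $\partial'$ for the boundary map of $\tG$, and let $c=\sum_e z(e)\tilde e$ for $z\in\Z^E$. Then $(1-\iota)\partial' c = \sum_{u\in U}\partial z(u)(\tilde u-\iota\tilde u)$, and the coefficient of $\partial' c$ at a fixed vertex $t$ is $\partial z(t)$. So $z$ is a flow if and only if $\partial' c=(1+\iota)b$ for an integral $0$-chain $b$. Such a $b$ has degree $0$, and is therefore a boundary. Thus $z$ is a flow if and only if $c-(1+\iota)c'$ is a cycle for some integral $1$-chain $c'$. The involution acts freely on the edges, so the chains $(1+\iota)c'$ are exactly those killed by $1-\iota$, and the lemma follows.
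\end{proof}

Contracting the fixed edges does not affect the group $(1-\iota)H_1$. Hence $\Lambda(G)$ is the anti-invariant part of the integral first cohomology of the dual graph of $\tC$, and $x_e = \tilde e^{\vee}-\iota\tilde e^{\vee}$. These are the lattice and the linear forms used in \cite{ABH, CGHL}.

Let $B$ be the base of the versal deformation of the cover. It is a polydisc with one boundary coordinate for each node of $\tC/\iota$. The logarithm of the Prym monodromy is zero for a node fixed by $\iota$. For $e\in E$ it is $x_e^2$, up to a positive factor independent of $e$ \cite[Section~4]{CGHL}. For $a\in\R_{\geq0}^E$, put
\begin{equation*}
A_a = \sum_{e\in E}a_e\,x_e^2 \in \Sym^2\Lambda(G)_\R.
\end{equation*}
A rational fan $\Sigma$ subdividing $\R^E_{\geq 0}$ defines a toric modification $B_\Sigma\to B$, which is the identity for the trivial subdivision. The standard extension criterion for period maps then reads as follows, see \cite[Chapter~7]{Namikawa} and \cite[Sections~2 and~5]{CGHL}.

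\begin{proposition}
\label{prop:criterion}
After shrinking $B$, the Prym map extends to a morphism $B_\Sigma\to\AP$ if and only if, for every cone $\tau\in\Sigma$, the set $\{A_a : a\in\tau\}$ lies in a single perfect cone.
\end{proposition}

\section{Attainable weightings and their properties}
\label{sec:attainable}

Let $q\in\R^E_{\geq1}$. A form $Q\in\cR(\Lambda(G))$ \textit{attains} $q$ if $Q(x_e)\leq q_e$ for all $e\in E$, and $q$ is \textit{attainable} if such a form exists. The set of attainable weightings is convex and is closed under increasing coordinates. We will show that it equals $P(G)$. The next lemma gives one inclusion.

For an FS cut $S$, let $D_S\subset\Z^S$ be the lattice of vectors with even coordinate sum. Its dual $K_S$ is generated by the coordinate functionals $x_e$, $e\in S$, and by $\frac12\sum_{e\in S}x_e$.

\begin{lemma}
\label{lem:cutlattice}
Let $S=\delta(X)$ be an FS cut.
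\begin{enumerate}
\item The restriction map $N(G)\to\Z^S$ has image $D_S$. In particular, $K_S$ is a saturated sublattice of $\Lambda(G)$.
\item If $Q$ attains $q$, then $q(S)\geq4$. If $q(S)=4$, then the vectors $x_e$ with $e\in S$ are pairwise $Q$-orthogonal and $Q(x_e)=q_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing $\partial z$ over $X$ shows that a flow $z$ has even sum on $S$. Conversely, a vector in $D_S$ extends to a flow, by Lemma~\ref{lem:extend} applied to each side of the cut. This proves (1).

By (1), the vectors $\frac12\sum_{e\in S}\pm x_e$ are nonzero elements of $\Lambda(G)$. The average of $Q$ over all choices of signs is $\frac14\sum_{e\in S}Q(x_e)$, so $4\leq\sum_{e\in S}Q(x_e)\leq q(S)$. If $q(S)=4$, then $Q(x_e)=q_e$ on $S$, and $Q$ takes the value $1$ for every choice of signs. The cross terms must then vanish.
\end{proof}

Next we show that a unit edge can be restored from its deletion and its contraction. We use the same letter $q$ for the restriction of a weighting to a minor.

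\begin{proposition}
\label{prop:delcon}
Let $q\in P(G)$, and let $e$ be a $U$-edge with $q_e=1$ such that $q(S)\geq5$ for every FS cut $S$ containing $e$.
\begin{enumerate}
\item If $G\setminus e$ is connected, then $q\in P(G\setminus e)$.
\item Suppose that $q$ is attainable on $G/e$, and also on $G\setminus e$ if that graph is connected. Then $q$ is attainable on $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two sides of an FS cut of $G\setminus e$ define an FS cut of $G$, which gives (1).

If $e$ is a positive loop, then $\Lambda(G)=\Lambda(G\setminus e)\oplus\Z x_e$, and we take an orthogonal sum. Otherwise \eqref{eq:contract} gives a form $Q'\in\cR(\Lambda(G))$ with $Q'(x_f)\leq q_f$ for all $f\neq e$. If $x_e=0$ we are done, so assume that $x_e\neq0$.

We claim that $G\setminus e$ is connected and $x_e$ is primitive. If $e$ were a separating edge, one of its sides would be balanced, since $q_e<4$. Switching that side to be positive and summing $\partial z$ over it would give $x_e=0$. So $G\setminus e$ is connected. If it is unbalanced, Lemma~\ref{lem:extend} gives a flow with $z(e)=1$. If it is balanced, switch so that its edges are positive. Then $e$ is positive too, since otherwise summing $\partial z$ over $V$ would give $2x_e=0$. A cycle through $e$ now supports a flow with $z(e)=1$. This proves the claim.

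The restriction map $\Lambda(G)\to\Lambda(G\setminus e)$ therefore has kernel $\Z x_e$. Let $Q''$ be the pullback of a form that attains $q$ on $G\setminus e$. Put $\lambda=Q'(x_e)\geq1$ and
\begin{equation*}
Q=\frac1\lambda\,Q'+\Bigl(1-\frac1\lambda\Bigr)Q''.
\end{equation*}
Then $Q(x_e)=1$ and $Q(x_f)\leq q_f$ for $f\neq e$. If $v\notin\Z x_e$, both $Q'(v)$ and $Q''(v)$ are at least $1$. Hence $Q$ attains $q$.
\end{proof}

A balanced graph has no FS cuts. In that case Proposition~\ref{prop:delcon} alone shows by induction that $(1,\dots,1)$ is attainable, which is the theorem of Alexeev and Brunyate. In general the obstacle is a cut of weight exactly $4$. Along such a cut, Lemma~\ref{lem:cutlattice} determines the form, and this allows us to glue.

\begin{proposition}
\label{prop:glue}
Let $q\in P(G)$, and let $S=\delta(X)$ be an FS cut with $q(S)=4$. If $q$ is attainable on $G_1=G/G[V\setminus X]$ and on $G_2=G/G[X]$, then it is attainable on $G$.
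\end{proposition}

\begin{proof}
Write $\Lambda_i=\Lambda(G_i)$ and $K=K_S$. A flow on $G$ is a pair of flows on $G_1$ and $G_2$ that agree on $S$. The set $S$ is an FS cut of each $G_i$, so Lemma~\ref{lem:cutlattice}(1) gives an exact sequence
\begin{equation*}
0\to N(G)\to N(G_1)\oplus N(G_2)\to D_S\to0.
\end{equation*}
Dually, $\Lambda(G)$ is the sum of $\Lambda_1$ and $\Lambda_2$ amalgamated along $K$, which is saturated in both.

Let $Q_i$ attain $q$ on $G_i$. By Lemma~\ref{lem:cutlattice}(2), $Q_1$ and $Q_2$ restrict to the same form on $K_\R$, namely $\sum c_ex_e\mapsto\sum q_ec_e^2$. Let $W_i$ be the orthogonal complement of $K_\R$ in $(\Lambda_i)_\R$. Define $Q$ on $\Lambda(G)_\R=K_\R\oplus W_1\oplus W_2$ as the orthogonal sum. It restricts to $Q_i$ on $\Lambda_i$, so $Q(x_e)\leq q_e$ for all $e$.

For each $y=\sum c_ex_e\in K_\R$ there is a $k\in K$ with $Q(y-k)\leq\frac12$. To see this, let $r_e\in[0,\frac12]$ be the distance from $c_e$ to $\Z$. The squared distances from $y$ to $\Z^S$ and to $(\Z+\frac12)^S$ add up to
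\begin{equation*}
\sum_{e\in S}q_e\bigl(r_e^2+(\tfrac12-r_e)^2\bigr)\leq\tfrac14\,q(S)=1.
\end{equation*}

Now let $v=v_1+v_2$ be nonzero, with $v_i\in\Lambda_i$. If some $v_i$ lies in $K$, then $v$ lies in $\Lambda_1$ or $\Lambda_2$, and $Q(v)\geq1$. Otherwise write $v_i=y_i+w_i$ with $y_i\in K_\R$ and $w_i\in W_i$, and choose $k_i\in K$ with $Q(y_i-k_i)\leq\frac12$. Since $v_i-k_i\neq0$, we have $1\leq Q(v_i-k_i)\leq\frac12+Q(w_i)$. Thus $Q(v)\geq Q(w_1)+Q(w_2)\geq1$.
\end{proof}

The induction will end with graphs for which the form can be written down.

\begin{proposition}
\label{prop:base}
Suppose that no edge of $G$ has both endpoints in $U$, and that every vertex of $U$ has valence at most $3$. If $q\in P(G)$ and $q_e=1$ for all $U$-edges $e$, then $q$ is attainable.
\end{proposition}

\begin{proof}
We may assume that all half-edges at $U$ have sign $+1$. Partition $E$ into \textit{blocks}: each $T$-edge is a block, and so is $\delta(u)$ for each $u\in U$. Let $\Lambda_0$ be the dual of $\{z\in\Z^E:\partial z=0 \text{ on } U\}$. It is a direct sum over the blocks. A $T$-edge $e$ contributes $\Z x_e$, where we put $Q(x_e)=q_e$. A vertex $u$ contributes $\Z^{\delta(u)}/(\sum_{e\in\delta(u)}x_e)$. If this has rank $1$, put $Q(x_e)=1$. If it has rank $2$, take the hexagonal form, whose minimal vectors are the $\pm x_e$, scaled so that $Q(x_e)=1$. Let $Q$ be the orthogonal sum of these forms. Then $Q\geq1$ on $\Lambda_0\setminus\{0\}$.

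The lattice $\Lambda(G)$ is generated by $\Lambda_0$ and the vectors $\frac12\sum_{e\in\delta(t)}x_e$ with $t\in T$. So for nonzero $v\in\Lambda(G)$ there is a set $Y\subset T$ with $2v\equiv\sum_{e\in\delta(Y)}x_e \pmod{2\Lambda_0}$. Form $X$ by adding to $Y$ each $u\in U$ that has more than half of its edges going to $Y$. Then
\begin{equation*}
2v\equiv\sum_{e\in\delta(X)}x_e \pmod{2\Lambda_0},
\end{equation*}
and $\delta(X)$ has at most one edge in each block. If $Y$ is empty or equal to $T$, then $\delta(X)$ is empty, so $v\in\Lambda_0$ and $Q(v)\geq 1$. Otherwise, for each $e\in\delta(X)$, the component of $2v$ in the block of $e$ is congruent to the primitive vector $x_e$. It is therefore nonzero and has norm at least $q_e$. By Lemma~\ref{lem:anycut}, $Q(2v)\geq q(\delta(X))\geq4$.
\end{proof}

\section{Splitting off}
\label{sec:splitting}

Suppose, for a contradiction, that there is a pair $(G,q)$ with $q\in P(G)$ not attainable. Put $\eta=0$ if $q_e=1$ for all $U$-edges, and $\eta=1$ otherwise. Let $m$ be the number of $U$-edges. Choose the pair so that $(\eta,m,|E|)$ is lexicographically least.

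The condition $\eta=0$ defines a face of $P(G)$. Any point of a face of $P(G)$ is coordinatewise at least some convex combination of the vertices of that face. So we may assume that $q$ is a vertex of $P(G)$. We keep this pair fixed until Theorem~\ref{thm:attainable}.

Write $d(X)=q(\delta(X))$, and write $d(X,Y)$ for the total weight of the edges between disjoint sets $X$ and $Y$. A vertex $t\in T$ is \textit{tight} if $\delta(t)$ is an FS cut and $d(t)=4$. The proof of part (3) below is the usual counting argument for fractional matchings.

\begin{lemma}
\label{lem:vertex}
The pair $(G,q)$ has the following properties.
\begin{enumerate}
\item If an FS cut has weight $4$, then one of its sides is a single tight vertex.
\item Every edge with $q_e>1$ lies in $\delta(t)$ for some tight $t$.
\item The edges with $q_e\notin\Z$ form vertex-disjoint odd cycles in $G[T]$, and their weights lie in $\Z+\frac12$. In particular, $d(X)\in\Z$ for all $X\subset V$.
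\end{enumerate}
\end{lemma}

\begin{proof}
If both sides of the cut in (1) contained an edge, both graphs in Proposition~\ref{prop:glue} would be smaller than $G$ in our order, and $q$ would be attainable. So one side is a single vertex without loops. That side is unbalanced, so the vertex is dilated.

Consider the $0/1$ matrix with a row for each tight $t$ and a column for each $e$ with $q_e>1$, which records whether $e\in\delta(t)$. By (1), moving $q$ slightly in either direction along a vector in the kernel keeps it in $P(G)$. Since $q$ is a vertex, the columns are linearly independent. In particular no column is zero, which is (2).

Let $E'$ be the set of edges of nonintegral weight, and let $T'$ be the set of tight $t$ such that $\delta(t)$ meets $E'$. Independence gives $|E'|\leq|T'|$. For $t\in T'$, the set $\delta(t)$ contains at least two edges of $E'$, because $d(t)=4$. Counting incidences shows that it contains exactly two, and that every edge of $E'$ joins two vertices of $T'$. So $E'$ is a disjoint union of cycles. An even cycle would give a dependence among the columns. On an odd cycle any two consecutive weights have integral sum, so all of them lie in $\Z+\frac12$. Finally, a cut meets each cycle in an even number of edges.
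\end{proof}

\begin{lemma}
\label{lem:unit}
Every $U$-edge has weight $1$ and joins a vertex of $U$ to a tight vertex.
\end{lemma}

\begin{proof}
Suppose that $\eta=1$. By Lemma~\ref{lem:vertex}, each $U$-edge $e$ with $q_e>1$ has integral weight and lies in $\delta(t)$ for a tight $t$. Replace each such edge by $q_e$ parallel copies of weight $1$, with the same signs. This gives a pair $(G',q')$ with $q'\in P(G')$ and $\eta=0$, so some form $Q$ attains $q'$. Adding up the values on the copies is a surjection $N(G')\to N(G)$. Its dual embeds $\Lambda(G)$ in $\Lambda(G')$ and sends $x_e$ to the sum of the functionals of its copies. The copies lie in an FS cut of weight $4$, so their functionals are orthonormal by Lemma~\ref{lem:cutlattice}(2). Thus $Q(x_e)=q_e$, and $Q$ attains $q$. This is a contradiction, so $\eta=0$.

Now suppose that a $U$-edge $e$ lies in no FS cut of weight $4$. Since $d$ takes integer values, every FS cut containing $e$ has weight at least $5$. The graphs $G/e$ and $G\setminus e$ have $\eta=0$ and fewer $U$-edges, so Proposition~\ref{prop:delcon} shows that $q$ is attainable. Hence $e$ does lie in an FS cut of weight $4$, and Lemma~\ref{lem:vertex}(1) applies.
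\end{proof}

It follows that every cycle of $G$ meets $T$. We may also assume that all half-edges at $U$ have sign $+1$. Say that $X\subset V$ \textit{separates} $T$ if it meets $T$ and does not contain $T$. By Lemmas~\ref{lem:anycut} and~\ref{lem:vertex}, such a set satisfies
\begin{equation}
\label{eq:slack}
d(X)\geq4, \text{ with equality only if $X$ or $V\setminus X$ is a single tight vertex.}
\end{equation}

By Proposition~\ref{prop:base}, some $u\in U$ has valence $k\geq4$. Call $X\subset V\setminus\{u\}$ \textit{dangerous} if it separates $T$ and $d(X)\leq5$. Each neighbor of $u$ is tight, and so forms a dangerous set by itself. Two edges $ut$ and $ut'$ are \textit{partners} if no dangerous set contains both $t$ and $t'$. In that case $t\neq t'$.

\begin{lemma}
\label{lem:partners}
Some edge at $u$ has at least two partners.
\end{lemma}

\begin{proof}
Suppose not. Let $t$ be a neighbor of $u$ that is joined to $u$ by as many edges as possible, and let $e=ut$. Choose a dangerous set $X$ containing $t$ with $X\cap T$ maximal. If $j$ edges join $u$ to $X$, then
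\begin{equation*}
4\leq d(X\cup\{u\})=d(X)+k-2j\leq5+k-2j,
\end{equation*}
so $k-j\geq(k-1)/2>1$. Thus at least two edges join $u$ to $T\setminus X$. They are not all partners of $e$, so some dangerous set $Y$ contains $t$ and meets $T\setminus X$.

Let $Y$ be any such set. By maximality, $X\setminus Y$ meets $T$ as well. Consider the identity
\begin{equation*}
d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2\,d\bigl(X\cap Y,\;V\setminus(X\cup Y)\bigr).
\end{equation*}
The left side is at most $10$. The right side is at least $4+4+2$, because $e$ contributes to the last term. So equality holds throughout. This means that $d(X)=d(Y)=5$, and that $e$ is the only edge from $X\cap Y$ to $V\setminus(X\cup Y)$. By \eqref{eq:slack}, it also means that $X\setminus Y=\{t_1\}$ and $Y\setminus X=\{t_2\}$ for tight vertices $t_1$ and $t_2$.

In particular $t$ is joined to $u$ by only one edge. By the choice of $t$, the same holds for every neighbor of $u$. So at most three edges join $u$ to $X\cup Y$, and therefore $X\cup Y$ separates $T$. This set is not dangerous, by the maximality of $X\cap T$. Hence $d(X\cup Y)\geq6$, and
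\begin{equation*}
d(X\cap Y)\leq d(X)+d(Y)-d(X\cup Y)\leq4.
\end{equation*}
By \eqref{eq:slack}, $X\cap Y=\{t\}$. From $5=d(\{t,t_i\})=8-2\,d(t,t_i)$ we get $d(t,t_i)=\frac32$. All weights are at least $1$, so $\delta(t)$ consists of $e$ and two edges $tt_1$ and $tt_2$ of weight $\frac32$.

This description determines $Y=\{t,t_2\}$. Therefore every edge from $u$ to a vertex other than $t$, $t_1$, $t_2$ is a partner of $e$. Since $e$ has at most one partner, $k=4$ and both $t_1$ and $t_2$ are neighbors of $u$.

The edges at $u$ go to four distinct vertices, so the same argument applies with any of these in the role of $t$. Each of the four is joined to exactly two of the others by edges of weight $\frac32$. These edges form a cycle of length $4$, contrary to Lemma~\ref{lem:vertex}(3).
\end{proof}

\begin{theorem}
\label{thm:attainable}
For every signed graph $G$, the set of attainable weightings is $P(G)$.
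\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cutlattice}(2), attainable weightings lie in $P(G)$. For the converse, we continue with the minimal counterexample $(G,q)$. Let $e=ut$ be an edge with two partners $f_1=ut_1$ and $f_2=ut_2$.

For $i=1,2$, form $G_i$ by replacing $e$ and $f_i$ with a single edge $e_i=tt_i$ of weight $1$. Let $X\subset V\setminus\{u\}$ separate $T$. The weight of its cut in $G_i$ is $d(X)$, unless $X$ contains both $t$ and $t_i$. In that case it is $d(X)-2$, which is at least $4$ because $X$ is not dangerous. Every vertex of $U$ still has a neighbor in $T$, and every cycle still meets $T$. It follows that $G_i$ is connected and that its weighting lies in $P(G_i)$. It has $\eta=0$ and fewer $U$-edges than $G$, so some form $Q_i$ attains this weighting.

Both endpoints of $e_i$ are dilated, so negating the coordinate $z(e_i)$ is an automorphism of $N(G_i)$. After averaging $Q_i$ with its image under this automorphism, we may assume that $x_{e_i}$ is $Q_i$-orthogonal to $x_h$ for all other edges $h$ of $G_i$.

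Put $v_i=x_e+x_{f_i}\in\Lambda(G)$. Setting $z(e)=-z(f_i)=z(e_i)$ identifies $N(G_i)$ with the kernel of $v_i$ in $N(G)$. We pull $Q_i$ back along the restriction map $\Lambda(G)\to\Lambda(G_i)$, whose kernel is $\Lambda(G)\cap\R v_i$. Then $Q_i(x_h)\leq q_h$ for all $h\in E$, and $Q_i(v)\geq1$ for all $v\in\Lambda(G)\setminus\R v_i$.

The functionals $x_{e_1}$ and $x_{f_2}$ are nonzero on $N(G_1)$. Indeed, the value $2$ on $e_1$ alone is a flow, and so are the values $2$ on $f_2$ and $-2$ on another edge at $u$. Both edges have weight $1$, so the two functionals are $Q_1$-orthonormal. Hence $Q_1(v_2)=2$, and similarly $Q_2(v_1)=2$. It follows that $v_2$ is primitive: if $v_2=nv$ with $v\in\Lambda(G)$, then $Q_1(v)=2/n^2$ is nonzero, hence at least $1$, and so $n=\pm1$. Similarly $v_1$ is primitive.

Let $Q=\frac12(Q_1+Q_2)$. Then $Q(x_h)\leq q_h$ for all $h$, and $Q(v_1)=Q(v_2)=1$. For $v\notin\Z v_1\cup\Z v_2$, both $Q_1(v)$ and $Q_2(v)$ are at least $1$. So $Q$ attains $q$, a contradiction.
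\end{proof}

We return to admissible covers. The \textit{normal fan} of $P(G)$ subdivides $\R^E_{\geq0}$. It has one cone for each face of $P(G)$, consisting of those $a$ for which $q\mapsto a\cdot q$ attains its minimum on $P(G)$ at every point of that face.

\begin{theorem}
\label{thm:resolution}
Let $G$ be the signed dual graph of an admissible cover, and let $\Sigma$ be a rational fan subdividing $\R^E_{\geq0}$. After shrinking $B$, the Prym map extends to a morphism $B_\Sigma\to\AP$ if and only if $\Sigma$ refines the normal fan of $P(G)$.
\end{theorem}

\begin{proof}
For $Q\in\cR(\Lambda(G))$, define $q^Q$ by $q^Q_e=\max(1,Q(x_e))$. Let $E_0=\{e:x_e=0\}$. Then
\begin{equation*}
\langle Q,A_a\rangle=a\cdot q^Q-a(E_0).
\end{equation*}
By Theorem~\ref{thm:attainable}, each $q^Q$ lies in $P(G)$, and each point of $P(G)$ is coordinatewise at least some $q^Q$. So for a cone $\tau\subset\R^E_{\geq0}$, a single form $Q$ minimizes $\langle\,\cdot\,,A_a\rangle$ for all $a\in\tau$ if and only if a single point $q\in P(G)$ minimizes $a\cdot q$ for all $a\in\tau$. By Lemma~\ref{lem:minimizer}, the first condition says that $\{A_a:a\in\tau\}$ lies in a perfect cone. The second says that $\tau$ lies in a cone of the normal fan. Now apply Proposition~\ref{prop:criterion}.
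\end{proof}

For example, the vertices of $P(F_2)$ are $(1,3)$ and $(3,1)$, and those of $P(F_3)$ are the permutations of $(2,1,1)$. In both cases the resolution is the ordinary blowup of the Friedman--Smith stratum. If $G$ is a triangle with three dilated vertices, the vertices of $P(G)$ are $(2,2,2)$ and the permutations of $(1,3,3)$. The resolution then has four charts, one of which corresponds to the cone where $a$ satisfies the triangle inequalities.

\begin{theorem}
\label{thm:main}
Let $(\tC,\iota)\in\Rbar$ have signed dual graph $G$. The following conditions are equivalent.
\begin{enumerate}
\item The Prym map $\Rbar\dashrightarrow\AP$ is regular at $(\tC,\iota)$.
\item The polyhedron $P(G)$ has a coordinatewise least element.
\item Neither $F_2$ nor $F_3$ is a contraction minor of $G$.
\item The cover does not lie in $\FS_2\cup\FS_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
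Applying Theorem~\ref{thm:resolution} to the trivial subdivision shows that (1) and (2) are equivalent.

Put $q^0_e=4$ if $\{e\}$ is an FS cut, and $q^0_e=1$ otherwise. Taking the other coordinates large shows that $q^0_e$ is the minimum of $q_e$ on $P(G)$. So (2) holds if and only if $q^0\in P(G)$. An FS cut $S$ with at least two edges contains no separating edge, so $q^0(S)=|S|$. Hence $q^0\in P(G)$ if and only if no FS cut has exactly $2$ or $3$ edges, which is (3). Finally, (3) and (4) are equivalent by \eqref{eq:FS}.
\end{proof}

\end{document}
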